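\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\sn}{sn}
\newcommand{\F}{\mathcal{F}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{The Exact Treewidth of Outer $k$-Planar Graphs via Fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{outer $k$-planar} if it can be drawn with its vertices on a circle and with straight edges, each of which has at most $k$ crossings. It is \emph{outer min-$k$-planar} if this bound is required of only one of the two edges at each crossing. Firman, Gutowski, Kryven, Okada, and Wolff [GD 2024] bounded the treewidth of outer $k$-planar graphs by $1.5k+2$. Pyzik [GD 2025] gave a lower bound of $1.5k+0.5$ for odd $k$, and an upper bound of $3\floor{k/2}+4$ for outer min-$k$-planar graphs.

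We determine the maximum treewidth of both classes for every $k$. For outer $k$-planar graphs it is $\floor{3k/2}+1$ if $k\ge2$, and for outer min-$k$-planar graphs it is $\floor{3k/2}+2$ for all $k\ge0$. We also show that the maximum \emph{separation number} of either class is $k+2$ for every $k$.

For the upper bounds, we replace triangulations of the outer cycle by \emph{fillings}, which are families of possibly overlapping triangles whose boundaries add up to the outer cycle modulo~2. The lower bounds come from explicit drawings, all built from one gadget.
\end{abstract}

\section{Introduction}

A \emph{tree decomposition} of a graph $G$ assigns a set of vertices, called a bag, to each node of a tree. The two endpoints of every edge must share a bag, and the bags containing any given vertex must form a non-empty subtree. The \emph{treewidth} $\tw(G)$ is the least $w$ such that $G$ has a tree decomposition in which no bag has more than $w+1$ vertices.

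We ask how large the treewidth can be if $G$ has a \emph{convex drawing} with few crossings per edge. In such a drawing, the vertices are distinct points of a circle and the edges are straight segments. The drawing is \emph{outer $k$-planar} if no edge has more than $k$ crossings. It is \emph{outer min-$k$-planar} if no two edges with more than $k$ crossings cross each other. A graph is outer \mbox{(min-)}$k$-planar if it has such a drawing. Every outer $k$-planar graph is outer min-$k$-planar.

Wood and Telle~\cite{WT} bounded the treewidth of both classes by $3k+11$. Firman, Gutowski, Kryven, Okada, and Wolff~\cite{FGKOW} lowered this to $1.5k+2$ for outer $k$-planar graphs and, for $k\ge1$, to $3k+1$ for outer min-$k$-planar graphs. Their tool is a triangulation of the polygon spanned by the vertices whose diagonals cross few edges of the graph. They also found outer $k$-planar graphs of treewidth $k+2$ for even $k$. Pyzik~\cite{Pyzik} then showed that the factor $1.5$ is optimal. Building on an example of Kammer and Tholey~\cite{KT}, he constructed outer $k$-planar graphs of treewidth at least $1.5k+0.5$ for odd $k$. He also improved the upper bound for outer min-$k$-planar graphs to $3\floor{k/2}+4$.

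The maximum treewidth of outer $k$-planar graphs is $2$ for $k=0$, it is $3$ for $k=1$ (Auer et al.~\cite{Auer}), and it is $4$ for $k=2$~\cite{FGKOW}. For every $k\ge3$, the bounds above leave a gap.

We also consider balanced separations. A \emph{separation} of an $n$-vertex graph $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ such that no edge joins $A\setminus B$ to $B\setminus A$. Its \emph{order} is $|A\cap B|$, and it is \emph{balanced} if $|A\setminus B|\le 2n/3$ and $|B\setminus A|\le 2n/3$. The \emph{separation number} $\sn(G)$ is the least $s$ such that each subgraph of $G$ has a balanced separation of order at most $s$. For outer $k$-planar graphs, Chaplick et al.~\cite{CKLLW} proved $\sn(G)\le 2k+3$. Firman et al.~\cite{FGKOW} proved $\sn(G)\le k+2$ and showed that this is tight for even $k$. For outer min-$k$-planar graphs, Pyzik~\cite{Pyzik} proved $\sn(G)\le 2\floor{k/2}+4$.

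\paragraph{Our contribution.}
We close all of these gaps; see Table~\ref{tab:results} for the treewidth.
\begin{itemize}
\item For every $k\ge2$, the maximum treewidth of an outer $k$-planar graph is exactly $\floor{3k/2}+1$ (Theorems~\ref{thm:ub} and~\ref{thm:lb}). The upper bound is new for every $k\ge3$, and the lower bound is new for every even $k\ge4$. For odd $k$, the lower bound is Pyzik's. We obtain it again, from a complete minor.
\item For every $k\ge0$, the maximum treewidth of an outer min-$k$-planar graph is exactly $\floor{3k/2}+2$ (Theorems~\ref{thm:ub-min} and~\ref{thm:lb-min}). Thus, for $k\ge2$, relaxing $k$-planarity to min-$k$-planarity raises the maximum by exactly one.
\item For every $k\ge0$, the maximum separation number of either class is exactly $k+2$ (Theorems~\ref{thm:ub-sn} and~\ref{thm:lb-sn}). Here the upper bound for outer min-$k$-planar graphs and the lower bound for odd $k$ are new.
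\end{itemize}

\begin{table}[t]
\centering
\begin{tabular}{llccc}
\toprule
class & $k$ & known lower bound & known upper bound & exact value\\
\midrule
outer $k$-planar & $2d$ & $\max\{2d+2,\,3d-1\}$ & $3d+2$ & $3d+1$\\
 & $2d+1$ & $3d+2$ & $3d+3$ & $3d+2$\\
outer min-$k$-planar & $2d$ & $\max\{2d+2,\,3d-1\}$ & $3d+4$ & $3d+2$\\
 & $2d+1$ & $3d+2$ & $3d+4$ & $3d+3$\\
\bottomrule
\end{tabular}
\caption{The maximum treewidth for $d\ge2$. The known bounds are from~\cite{FGKOW,Pyzik}.}
\label{tab:results}
\end{table}

Our upper bounds retain two earlier ideas. From Firman et al.~\cite{FGKOW} we take triangles spanned by vertices and crossed by few edges. Both they and Pyzik~\cite{Pyzik} reach the circle cheaply by following an edge to its nearer endpoint, and so do we. The new ingredient is that the triangles may overlap, as long as they satisfy a parity condition. This lets us choose each triangle locally (Section~\ref{sec:fillings}). A counting argument in the style of Sperner's lemma, applied to a bramble, shows that such a family of triangles still bounds the treewidth (Section~\ref{sec:applications}). Unlike the proof in~\cite{FGKOW}, this argument does not construct a tree decomposition. The lower bounds are in Section~\ref{sec:lower}.

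\paragraph{Related results.}
The triangulations of~\cite{FGKOW} have been used for recognizing outer $k$-planar graphs~\cite{KOW} and for parameterized algorithms on them~\cite{RB}. For $k$-planar drawings with the vertices on two parallel lines, the analogous extremal problem is settled: the maximum pathwidth is $k+1$, by an upper bound of Angelini et al.~\cite{ADFS} and a construction of Okada~\cite{Okada}. For the more general $k$-matching-planar drawings, bounds are known in both the convex setting~\cite{HKW} and the two-line setting~\cite{ORS}, but they are not known to be tight.

\section{Preliminaries}
\label{sec:preliminaries}

We write $[r]=\{1,\dots,r\}$. Which edges cross in a convex drawing depends only on the cyclic order of the vertices, so we may assume that no three edges cross in a common point. The \emph{outer cycle} joins the vertices in their cyclic order. Adding its edges creates no crossing, and our upper bounds are trivial for graphs with at most two vertices. In Sections~\ref{sec:preliminaries}--\ref{sec:applications} we therefore assume that $G$ has $n\ge3$ vertices and contains the outer cycle of its drawing.

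In an outer min-$k$-planar drawing, an edge is \emph{light} if it has at most $k$ crossings, and \emph{heavy} otherwise. Every crossing lies on a light edge.

We adapt some terminology from~\cite{FGKOW}. A \emph{link} is any set of two vertices. It is \emph{outer} if they are consecutive on the circle. Removing a link from the circle leaves two open arcs, the \emph{arcs} of the link. An edge \emph{pierces} the link if it has one endpoint in each arc. The \emph{piercing number} of a link is the number of edges that pierce it.

A \emph{triangle} is any set of three vertices, its \emph{corners}. The three links that it contains are its \emph{sides}. An edge is \emph{long} for a triangle if it pierces a side and is not incident with a corner. The \emph{load} of a triangle is the number of its long edges.

\begin{observation}\label{obs:load}
If each side of a triangle has piercing number at most $k$, then the triangle has load at most $\floor{3k/2}$.
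\end{observation}
\begin{proof}
The corners divide the circle into three open arcs. A long edge joins two different ones, so it pierces exactly two sides.
\end{proof}

A \emph{bramble} is a family of non-empty connected vertex sets such that the union of any two of them is connected. Its \emph{order} is the least size of a vertex set that meets all its members. We use the following duality, as well as the fact that taking minors does not increase the treewidth.

\begin{theorem}[Seymour and Thomas~\cite{ST}]\label{thm:duality}
The maximum order of a bramble in a graph $G$ is $\tw(G)+1$.
\end{theorem}

\section{Fillings}
\label{sec:fillings}

A \emph{filling} of a convex drawing is a finite list of triangles in which every outer link occurs as a side an odd number of times, and every other link an even number of times. For example, every triangulation of the outer cycle is a filling. The \emph{sides} of a filling are the sides of its triangles. Its \emph{edge piercing number} is the largest piercing number of a side, and its \emph{load} is the largest load of a triangle.

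To construct fillings, we cut the drawing into small cells, triangulate each cell, and move the corners of the resulting triangles to the circle. We now make this precise.

The crossings divide the edges into segments, which we call \emph{pieces}. The pieces form a plane graph. Its bounded faces are convex polygons, and we call them simply \emph{faces}. We will choose a finite set of points of the drawing, called \emph{nodes}, that includes all vertices of $G$. Each node $x$ has a \emph{leg}, which leads from $x$ to a vertex $\varphi(x)$. If $x$ is a vertex, then the leg is the single point $x=\varphi(x)$. Otherwise we choose an edge $e(x)$ through $x$ and an endpoint $\varphi(x)$ of $e(x)$, and the leg is the closed segment from $x$ to $\varphi(x)$.

Let $K(x)$ be the set of edges that meet the leg of $x$ and are not incident with $\varphi(x)$. This set is empty if $x$ is a vertex. Otherwise it consists of the edges that cross $e(x)$ in a point of the leg.

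\begin{observation}\label{obs:curve}
Let $x$ and $y$ be nodes with $\varphi(x)\ne\varphi(y)$, and let $c$ be a curve from $x$ to $y$ in the closed disk. Then every edge that pierces $\{\varphi(x),\varphi(y)\}$ belongs to $K(x)\cup K(y)$ or meets $c$ in a point other than $x$ and $y$. In particular, if $x$ and $y$ lie on the boundary of a common face, then every such edge belongs to $K(x)\cup K(y)$.
\end{observation}
\begin{proof}
A piercing edge separates $\varphi(x)$ from $\varphi(y)$ in the disk, so it meets $c$ or one of the two legs. It is incident with neither $\varphi(x)$ nor $\varphi(y)$. Hence it belongs to $K(x)\cup K(y)$ if it meets a leg. For the last statement, route $c$ through the interior of the face.
\end{proof}

A \emph{cell} is a cyclic sequence $(x_0,\dots,x_{m-1})$ of nodes. Its \emph{steps} are the $m$ pairs $\{x_i,x_{i+1}\}$, with indices modulo $m$. Its \emph{fan} consists of the triples $(x_0,x_i,x_{i+1})$ for $1\le i\le m-2$. A family of cells is a \emph{tiling} if the pairs that occur an odd number of times as steps are exactly the pairs of nodes that are consecutive along the outer cycle.

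\begin{lemma}\label{lem:tiling}
Given a tiling, list the set $\{\varphi(x),\varphi(y),\varphi(z)\}$ for each triple $(x,y,z)$ in the fan of each cell, omitting the sets with fewer than three elements. This list is a filling.
\end{lemma}
\begin{proof}
We compute with formal sums of links modulo~2. Let $[x,y]$ be the link $\{\varphi(x),\varphi(y)\}$ if $\varphi(x)\ne\varphi(y)$, and $0$ otherwise. Then $[x,y]+[y,z]+[z,x]$ is the sum of the sides of the triangle listed for $(x,y,z)$, and it is $0$ if that triple was omitted.

Summing over the fan of one cell gives $\sum_i[x_i,x_{i+1}]$, because each diagonal of the fan is counted twice. Summing over all cells thus gives the sum of $[x,y]$ over the pairs of nodes that are consecutive along the outer cycle. Every node on an edge $uv$ of the outer cycle is mapped to $u$ or $v$, and we have $\varphi(u)=u$ and $\varphi(v)=v$. So the pairs along $uv$ contribute exactly $\{u,v\}$.
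\end{proof}

The best choice of nodes depends on the parity of $k$. For even $k$, we use the crossings.

\begin{lemma}\label{lem:even}
Let $k=2d$ with $d\ge0$. Every outer min-$k$-planar drawing has a filling with edge piercing number at most $k$. If the drawing is outer $k$-planar and $d\ge1$, then the filling can also be chosen to have load at most $3d-1$.
\end{lemma}
\begin{proof}
Every light edge has a piece with at most $d$ crossings on either side of it, where a crossing at an end of the piece counts for the side of that end. Fix one such piece on each light edge and call it \emph{central}.

The nodes are the vertices and the crossings. For a crossing $x$, let $e(x)$ be a light edge through $x$, and let the leg of $x$ run along $e(x)$ away from its central piece. Then $|K(x)|\le d$. For each face, we form a cell from the nodes on its boundary, in cyclic order. The steps of this cell are the pairs of ends of the pieces bounding the face. A piece bounds one face if it lies on the outer cycle, and two faces otherwise. So the cells form a tiling, and Lemma~\ref{lem:tiling} gives a filling. By Observation~\ref{obs:curve}, its edge piercing number is at most $2d$.

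Now suppose that all edges are light and $d\ge1$. We choose the edges $e(x)$ more carefully. Consider the graph whose vertices are the crossings and whose edges are the central pieces that join two crossings. Each crossing lies on only two edges of $G$, so this graph has maximum degree at most~2. Orient it so that all in-degrees are at most~1. If the central piece of an edge $e$ is directed into $x$, let $e(x)$ be the edge through $x$ other than $e$. At the remaining crossings, choose arbitrarily. This ensures the following.
\begin{equation}\label{eq:central}
\text{No central piece of an edge $e$ joins two crossings $x,y$ with $e(x)=e(y)=e$.}
\end{equation}

Each triangle of the filling comes from a triple $(z,x,y)$ in which $x$ and $y$ are the ends of a piece of some edge $e$. By Observation~\ref{obs:curve}, all long edges of the triangle belong to $K=K(x)\cup K(y)\cup K(z)$. If $x$ or $y$ is a vertex of $G$, then $|K|\le2d\le3d-1$. Otherwise there are three cases.
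\begin{enumerate}
\item Neither $e(x)$ nor $e(y)$ equals $e$. Then $e\in K(x)\cap K(y)$, so $|K|\le3d-1$.
\item Exactly one of them equals $e$, say $e(x)=e$. Then $e\in K(y)$. But $e$ is incident with the corner $\varphi(x)$, so it is not long. Hence the load is at most $|K|-1\le3d-1$.
\item Both equal $e$. By~\eqref{eq:central}, the piece between $x$ and $y$ is not central, so the two legs run in the same direction. Then $\varphi(x)=\varphi(y)$, and the triple was omitted.\qedhere
\end{enumerate}
\end{proof}

For odd $k$, a leg that starts at a crossing may meet $(k+1)/2$ edges, which is too many. We therefore start the legs between the crossings.

\begin{lemma}\label{lem:odd}
Let $k=2d+1$ with $d\ge0$. Every outer min-$k$-planar drawing has a filling with edge piercing number at most $k$. If the drawing is outer $k$-planar, then the filling can also be chosen to have load at most $3d$.
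\end{lemma}
\begin{proof}
Call a piece light or heavy according to the edge that contains it. The nodes are the vertices and the midpoints of the light pieces. A midpoint $x$ divides its edge $e(x)$ into two parts, one of which has at most $d$ crossings. We take such a part as the leg of $x$, so $|K(x)|\le d$. There are three kinds of cells.
\begin{itemize}
\item Each face gives a \emph{face cell}, formed by the nodes on its boundary in cyclic order.
\item Each crossing of two light edges gives a \emph{crossing cell}, formed by the midpoints of the four pieces at the crossing in cyclic order.
\item Each heavy piece $s$ gives a \emph{heavy cell} $(y',y'',z'',z')$. If the first end of $s$ is a vertex, then $y'=y''$ is that vertex, and we list it only once. Otherwise this end is a crossing with a light edge, and $y',y''$ are the midpoints of the two light pieces at the crossing. The nodes $z',z''$ are defined in the same way at the other end. We choose the names so that $y',z'$ lie on the face on one side of $s$, and $y'',z''$ lie on the face on the other side.
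\end{itemize}

We check that the cells form a tiling. Each step of a face cell corresponds to a portion of the face boundary with no node in its interior. Since heavy edges do not cross each other, this portion is one of the following:
\begin{enumerate}
\item[(a)] half of a light piece, from a vertex to the midpoint;
\item[(b)] two half-pieces that meet at a crossing of two light edges;
\item[(c)] a heavy piece, extended by half of a light piece at each end that is a crossing.
\end{enumerate}
A portion of type (a) bounds one face if it lies on the outer cycle, and two faces otherwise. The steps of type (b) cancel with the steps of the crossing cells. The steps of type (c) cancel with the steps $\{y',z'\}$ and $\{y'',z''\}$ of the heavy cells. Each remaining step of a heavy cell joins the two midpoints next to a crossing of a heavy and a light edge. Such a step arises twice, once for each heavy piece at this crossing. So we have a tiling, and Lemma~\ref{lem:tiling} gives a filling.

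Next, let $x$ and $y$ be nodes of one cell with $\varphi(x)\ne\varphi(y)$. We claim that at most one edge outside $K(x)\cup K(y)$ pierces $\lambda=\{\varphi(x),\varphi(y)\}$. This bounds the edge piercing number by $2d+1$. We apply Observation~\ref{obs:curve} to each kind of cell.

For a face cell, there is no such edge. For the crossing cell of two edges $e$ and $f$, join $x$ to $y$ along two half-pieces. This curve meets only $e$ and $f$. One of them is $e(x)$, which is incident with $\varphi(x)$ and therefore does not pierce $\lambda$. For the heavy cell of a piece $s$ of an edge $h$, join $x$ to $y$ along half-pieces and, if necessary, along $s$. Apart from $h$, the interior of this curve meets only $e(x)$ (if $x$ is a midpoint) and $e(y)$ (if $y$ is a midpoint). Neither of these two edges pierces $\lambda$. This proves the claim.

Finally, suppose that all edges are light, so there are no heavy cells. For a triple $(x,y,z)$ from a face cell, all long edges lie in $K(x)\cup K(y)\cup K(z)$. For a triple from the crossing cell of $e$ and $f$, the only other candidates are $e$ and $f$. But any three nodes of this cell include a node on $e$ and a node on $f$. So each of $e$ and $f$ is incident with a corner, and neither is long. In both cases the load is at most $3d$.
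\end{proof}

\section{Applications}
\label{sec:applications}

If every diagonal of a triangulation points to one of its two sides, then we can follow the pointers until we reach a triangle that we cannot leave. A filling has no dual tree to walk along, but a parity count provides a substitute.

\begin{lemma}\label{lem:parity}
Let $\F$ be a filling. Suppose that, for every side of $\F$, one of its two arcs is declared \emph{big}, and that every big arc contains a vertex. Then $\F$ has a triangle such that no vertex lies in the big arcs of all three of its sides.
\end{lemma}
\begin{proof}
Fix a point $p$ of the circle that is not a vertex. Call a side \emph{marked} if its big arc does not contain $p$. Every outer link is a side of $\F$, and its big arc is the one containing the other $n-2$ vertices. So exactly one outer link is marked. By the definition of a filling, the total number of occurrences of marked sides in $\F$ is odd. Hence some triangle has an odd number of marked sides.

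Suppose that a vertex $a$ lies in the three big arcs of this triangle. Removing $a$ turns the circle into a line, and a side is marked exactly if $p$ lies between its two vertices on this line. But three points of a line span three intervals, and any other point lies in none or in two of them. This is a contradiction.
\end{proof}

\subsection{Treewidth}

The next lemma holds for arbitrary convex drawings. It is the counterpart of the step in~\cite{FGKOW} that turns a triangulation into a tree decomposition. It counts only long edges, whereas that step uses the sum of the piercing numbers of the three sides.

\begin{lemma}\label{lem:tw}
Let $t\ge0$ be an integer. If a convex drawing of $G$ has a filling $\F$ whose edge piercing number and load are both at most $t$, then $\tw(G)\le t+2$.
\end{lemma}
\begin{proof}
Suppose that $\tw(G)\ge t+3$. Let $G'$ be obtained by subdividing each edge $e$ of $G$ with a new vertex $m_e$. As $G$ is a minor of $G'$, Theorem~\ref{thm:duality} gives a bramble in $G'$ of order at least $t+4$.

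Let $X\subseteq V(G')$ with $|X|\le t+3$. Some member of the bramble avoids $X$, and all such members lie in the same component of $G'-X$. Let $\beta(X)$ be the vertex set of this component. For sets $X,Y$ of size at most $t+3$, we have:
\begin{enumerate}
\item[(i)] $\beta(X)\cup\beta(Y)$ is connected;
\item[(ii)] $\beta(Y)\subseteq\beta(X)$ if $X\subseteq Y$;
\item[(iii)] $\beta(X)$ contains a vertex of $G$.
\end{enumerate}
The first two properties are immediate. If (iii) failed, then some $\{m_e\}$ would be a member of the bramble. The set consisting of $m_e$ and its two neighbours would then meet all members, although the order is at least~4.

For each side $\lambda$ of $\F$, let
\[
X_\lambda=\lambda\cup\{m_e : e\text{ pierces }\lambda\}.
\]
This set has size at most $t+2$, and it separates in $G'$ the vertices of $G$ in one arc of $\lambda$ from those in the other. So all vertices of $G$ in $\beta(X_\lambda)$ lie in the same arc of $\lambda$. We declare this arc big. By (iii), it contains a vertex.

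Now take any triangle $\Delta$ of $\F$, and let
\[
Y=\Delta\cup\{m_e : e\text{ is long for }\Delta\}.
\]
Then $|Y|\le t+3$. Choose a vertex $a$ of $G$ in $\beta(Y)$. We show that $a$ lies in the big arc of every side of $\Delta$. This contradicts Lemma~\ref{lem:parity}.

Write $\Delta=\{u,v,w\}$ and consider the side $\lambda=\{u,v\}$. The set $Z=X_\lambda\cup\{w\}$ has size at most $t+3$. Choose a vertex $b$ of $G$ in $\beta(Z)$. By (ii), $b$ lies in the big arc of $\lambda$. By (i), there is a path from $a$ to $b$ within $\beta(Y)\cup\beta(Z)$, and this path avoids $Y\cap Z$. The set $Y\cap Z$ contains $u$, $v$, and $w$. Moreover, every edge $e$ that pierces $\lambda$ is either incident with $w$ or long for $\Delta$, and in the latter case $m_e\in Y\cap Z$. So the path cannot pass from one arc of $\lambda$ to the other, and $a$ lies in the same arc as $b$.
\end{proof}

\begin{theorem}\label{thm:ub}
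For $k\ge2$, every outer $k$-planar graph has treewidth at most $\floor{3k/2}+1$.
\end{theorem}
\begin{proof}
Let $t=\floor{3k/2}-1$. Thus $t=3d-1$ if $k=2d$, and $t=3d$ if $k=2d+1$. Lemmas~\ref{lem:even} and~\ref{lem:odd} give a filling with load at most $t$ and edge piercing number at most $k$. Since $k\ge2$, we have $k\le t$, so Lemma~\ref{lem:tw} applies.
\end{proof}

\begin{theorem}\label{thm:ub-min}
For $k\ge0$, every outer min-$k$-planar graph has treewidth at most $\floor{3k/2}+2$.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:even} and~\ref{lem:odd} give a filling with edge piercing number at most $k$. By Observation~\ref{obs:load}, its load is at most $t=\floor{3k/2}$. Since $k\le t$, Lemma~\ref{lem:tw} applies.
\end{proof}

\subsection{Separation Number}

Firman et al.~\cite{FGKOW} proved the following for triangulations. We obtain a separation from a link as they do, and use Lemma~\ref{lem:parity} to find the link.

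\begin{lemma}\label{lem:sn}
If a convex drawing of $G$ has a filling with edge piercing number at most $c$, then $G$ has a balanced separation of order at most $c+2$.
\end{lemma}
\begin{proof}
Suppose that every side of the filling has an arc with more than $2n/3$ vertices, and declare these arcs big. Any three of them have a vertex in common, which contradicts Lemma~\ref{lem:parity}. So there is a side $\lambda$ whose arcs contain vertex sets $V_1$ and $V_2$ of size at most $2n/3$ each. Let $S$ be the set of endpoints in $V_2$ of the edges that pierce $\lambda$. Then $(V_1\cup\lambda\cup S,\;V_2\cup\lambda)$ is a balanced separation of order $|S|+2\le c+2$.
\end{proof}

Subgraphs of outer min-$k$-planar graphs are outer min-$k$-planar. Lemmas~\ref{lem:even}, \ref{lem:odd}, and~\ref{lem:sn} thus give the following.

\begin{theorem}\label{thm:ub-sn}
For $k\ge0$, every outer min-$k$-planar graph has separation number at most $k+2$.
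\end{theorem}

\section{Lower Bounds}
\label{sec:lower}

We now show that Theorems~\ref{thm:ub}, \ref{thm:ub-min}, and~\ref{thm:ub-sn} are tight. Our gadget routes several disjoint paths along the circle. Its back-and-forth vertex order is modelled on the drawing of stacked prisms in~\cite{FGKOW}. The plan of running two groups of paths along opposite arcs and joining them by chords also appears in Pyzik's construction~\cite{Pyzik}.

A \emph{bundle of width $r$} is a sequence of vertices that are consecutive on the circle, each with a label from $[r]$. We specify it by the word of its labels. A bundle has two kinds of edges. \emph{Rim edges} join neighbours in the sequence, and they are never crossed. \emph{Wire edges} join consecutive occurrences of the same label. (An edge may be of both kinds.) The wire edges with label $a$ form a path, which we call \emph{wire $a$}. A wire edge \emph{covers} the vertices strictly between its endpoints in the sequence. Every edge that crosses a wire edge $f$ has an endpoint covered by $f$. Moreover:
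\begin{equation}\label{eq:cover}
\begin{gathered}
\text{Each vertex is covered by at most one edge of each wire,}\\
\text{and by no edge of its own wire.}
\end{gathered}
\end{equation}

For $a\in[r]$, let $c_1<\dots<c_{r-1}$ be the labels other than $a$, and define the \emph{port block}
\[
\Pi_a=c_1\,c_2\cdots c_{r-1}\;a\;c_{r-1}\cdots c_2\,c_1 .
\]
Its middle vertex is a \emph{port}. Our words are concatenations of designated port blocks and further letters. Each port is incident with exactly one \emph{connector}, which is an edge to a port of another bundle or to a vertex outside all bundles.

\begin{lemma}\label{lem:bundle}
In a convex drawing with bundles of width $r$ and connectors, the following hold.
\begin{enumerate}
\item[(i)] A connector crosses at most $2r-2$ wire edges.
\item[(ii)] A wire edge crosses at most $2r-2$ wire edges and at most one connector. It crosses a connector only if it lies within a port block.
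\item[(iii)] Among the wire edges that cross $2r-2$ wire edges and a connector, no two cross each other.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e$ be a connector or a wire edge. Every wire edge that crosses $e$ covers an endpoint of $e$. By~\eqref{eq:cover}, each endpoint is covered at most $r-1$ times. This gives (i) and the first bound in (ii).

A wire edge that crosses a connector covers its port. The wire edges that cover the port of a block $\Pi_a$ are the edges $f_1,\dots,f_{r-1}$, where $f_j$ joins the two occurrences of $c_j$ in the block. They cover no other port, which proves the rest of (ii).

The edge $f_j$ covers only vertices with the $r-j$ labels $c_{j+1},\dots,c_{r-1},a$. It crosses no wire with another label, and by~\eqref{eq:cover} it crosses each wire at most twice. So it crosses $2r-2$ wire edges only if $j=1$, in which case it joins the first and the last vertex of its block. Since the port blocks are disjoint intervals, (iii) follows.
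\end{proof}

We define a graph $G_r$ together with a convex drawing. Let $\Lambda$ be the concatenation of the two-letter words $ab$ over all $a,b\in[r]$ with $a<b$. Let $(a_1,b_1),\dots,(a_s,b_s)$ be a list of all $s=r^2$ ordered pairs of labels. Place three bundles $B_1,B_2,B_3$ of width $r$ around the circle in this order, each with the word
\[
\Pi_{b_s}\cdots\Pi_{b_1}\;\Lambda\;\Lambda\;\Pi_{a_1}\cdots\Pi_{a_s}.
\]
We take the indices of the bundles modulo~3. For $i\in[3]$ and $j\in[s]$, a connector joins the $j$-th last port of $B_i$ to the $j$-th port of $B_{i+1}$. The connectors between $B_i$ and $B_{i+1}$ are nested, and the three nests span disjoint arcs. So no two connectors cross.

\begin{lemma}\label{lem:three}
For $d\ge0$, the graph $G_{d+1}$ has a $K_{3d+3}$ minor, and its drawing is both outer $(2d+1)$-planar and outer min-$2d$-planar.
\end{lemma}
\begin{proof}
Two wires of the same bundle are joined by a rim edge in $\Lambda$, and two wires of different bundles are joined by a connector. Contracting the $3d+3$ wires thus gives a complete graph. By Lemma~\ref{lem:bundle} with $r=d+1$, connectors have at most $2d$ crossings, wire edges have at most $2d+1$ crossings, and no two wire edges with $2d+1$ crossings cross each other.
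\end{proof}

\begin{theorem}\label{thm:lb-min}
For every $k\ge0$, some outer min-$k$-planar graph has a complete minor on $\floor{3k/2}+3$ vertices, and hence treewidth $\floor{3k/2}+2$.
\end{theorem}
\begin{proof}
The statement on the treewidth follows from the minor and Theorem~\ref{thm:ub-min}. For $k=2d$, the minor is given by Lemma~\ref{lem:three}.

For $k=2d+1$, start with $G_r$, where $r=d+1$. Add the word $\Pi_1\cdots\Pi_r$ at the end of $B_1$, at the beginning of $B_2$, and at the beginning of $B_3$. Place a new vertex $p$ between $B_1$ and $B_2$, and a new vertex $q$ between $B_2$ and $B_3$. Join $p$ by connectors to the new ports of $B_1$ and $B_2$, and join $q$ by connectors to the new ports of $B_3$. Finally, add the edge $pq$. The connected set $\{p,q\}$ is adjacent to all $3r$ wires, so the graph has a complete minor on $3d+4=\floor{3k/2}+3$ vertices.

The connectors at $p$ lie inside one nest and share an endpoint. The same holds for those at $q$, with a different nest. So it is still true that no two connectors cross. The edge $pq$ crosses no wire edge, because no wire edge covers $p$ or $q$. By Lemma~\ref{lem:bundle}, every connector and every wire edge has at most $2d+1$ crossings, including a possible crossing of a connector with $pq$. Thus $pq$ is the only edge that can be heavy, and the drawing is outer min-$k$-planar.
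\end{proof}

For outer $k$-planar graphs with even $k$, we use narrower bundles. This leaves room for a cycle that passes through all three of them and raises the lower bound by two.

\begin{theorem}\label{thm:lb}
For every $k\ge2$, some outer $k$-planar graph has treewidth $\floor{3k/2}+1$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:ub}, it suffices to find a graph of at least this treewidth. For $k=2d+1$, take $G_{d+1}$, which has treewidth at least $3d+2$ by Lemma~\ref{lem:three}. For $k=2$, take $K_5$. Now let $k=2d$ with $d\ge2$. We need treewidth at least $3d+1$.

Start with $G_d$. In each bundle, insert the sequence
\[
1\;{\circ}\;2\quad 1\;{\circ}\;2\quad 1\;{\circ}\;2
\]
between the two copies of $\Lambda$, where each $\circ$ is an unlabelled vertex. Rim edges and wire edges are defined as before for the extended sequences, and the unlabelled vertices belong to no wire. Join the nine unlabelled vertices in their cyclic order to form a cycle $R$. Call the resulting graph $H$.

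We first check that the drawing of $H$ is outer $2d$-planar. The unlabelled vertices play no role in the proof of Lemma~\ref{lem:bundle}, so the lemma still applies, with $r=d$. The edges of $R$ do not cross each other. They also cross no connector, since the arcs spanned by the nests contain no vertex of $R$. So a connector has at most $2d-2$ crossings. Each endpoint of an edge of $R$ is covered by at most $d$ wire edges, by~\eqref{eq:cover}, so such an edge has at most $2d$ crossings. A wire edge within a port block covers no vertex of $R$, so it has at most $(2d-2)+1$ crossings. Any other wire edge crosses no connector, and it crosses the convex polygon $R$ at most twice. It thus has at most $(2d-2)+2$ crossings.

Next, we pass to a minor $H'$ of $H$. In each wire, contract the part before the inserted sequence to one vertex, its \emph{first end}, and the part after the inserted sequence to one vertex, its \emph{last end}. Let $Q_i$ consist of the last ends of the wires of $B_i$ and the first ends of the wires of $B_{i+1}$. Then $H'$ has the following properties.
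\begin{itemize}
\item The sets $Q_1,Q_2,Q_3$ are disjoint cliques, due to the copies of $\Lambda$ and the connectors.
\item The $d$ wires of $B_i$ are paths from $Q_{i-1}$ to $Q_i$. The $3d$ wires and the cycle $R$ are pairwise disjoint.
\item In each bundle, each of the wires $1$ and $2$ is joined to $R$ by three disjoint rim edges.
\end{itemize}
Let $\mathcal B$ be the family of all connected vertex sets of $H'$ that meet at least two of the three cliques. Any two members meet a common clique, so $\mathcal B$ is a bramble. By Theorem~\ref{thm:duality}, it suffices to show that its order is at least $3d+2$.

Suppose that a set $X$ with $|X|\le3d+1$ meets all members of $\mathcal B$. Every wire is a member. So $X$ consists of one vertex from each wire and at most one further vertex. In particular, $X$ contains at most one vertex of $R$, and $R-X$ lies in a single component $C$ of $H'-X$.

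Fix $i\in[3]$. At least one of the wires $1$ and $2$ of $B_i$ contains exactly one vertex of $X$. Call this wire $W$. The set $X$ has at most two vertices in $W\cup R$, so it avoids one of the three disjoint edges between $W$ and $R$. The endpoint $w$ of this edge on $W$ belongs to $C$. One of the two subpaths of $W$ from $w$ to an end of $W$ avoids $X$. Hence $C$ meets $Q_{i-1}$ or $Q_i$.

As this holds for all three values of $i$, the component $C$ meets at least two of the cliques. So its vertex set is a member of $\mathcal B$ that avoids $X$, a contradiction.
\end{proof}

For $k\in\{0,1\}$, the graphs $K_3$ and $K_4$ are outer $k$-planar and attain the bound of Theorem~\ref{thm:ub-min}. So the condition $k\ge2$ in Theorem~\ref{thm:ub} is necessary.

It remains to treat the separation number. For this we use four bundles.

\begin{theorem}\label{thm:lb-sn}
For every $k\ge0$, some outer $k$-planar graph has separation number $k+2$.
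\end{theorem}
\begin{proof}
For even $k$, this statement is proved in~\cite{FGKOW}. Let $k=2d+1$, $r=d+1$, and $m=6r+5$. Place four bundles $B_1,\dots,B_4$ of width $r$ around the circle, with indices modulo~4. Each consists of $2m+1$ copies of $\Pi_1$. For $i\in[4]$ and $j\in[m]$, a connector joins the $j$-th last port of $B_i$ to the $j$-th port of $B_{i+1}$. Two further connectors, the \emph{diagonals}, join the middle ports of opposite bundles. The diagonals are the only two connectors that cross. By Lemma~\ref{lem:bundle}, the resulting graph $G$ is outer $k$-planar. It has $n=4(2m+1)(2r-1)$ vertices.

A \emph{rung} consists of a connector other than a diagonal together with its two port blocks. It is connected, has $2(2r-1)$ vertices, and meets all $2r$ wires of its two bundles. Let $U_i$ be the union of the $m$ disjoint rungs between $B_i$ and $B_{i+1}$. Each wire of these two bundles meets $U_i$ in a subpath, and this subpath meets every rung of $U_i$.

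Let $X$ be a set of at most $2r=k+1$ vertices. Call a subgraph \emph{free} if it avoids $X$. We claim that some component of $G-X$ contains all free rungs of three of the sets $U_i$.

If $X\subseteq U_i$ for some $i$, then $B_{i+2}$, $B_{i+3}$, and all rungs outside $U_i$ are free. Together they form a connected subgraph, and the claim holds.

Otherwise each $U_i$ contains fewer than $2r$ vertices of $X$, so one of its $2r$ wire subpaths is free. Hence all free rungs of $U_i$ lie in one component $C_i$ of $G-X$. Such rungs exist because $m>2r$. If $B_i$ has a free wire, then $C_{i-1}=C_i$. So the claim holds if two consecutive bundles both have a free wire. If no two consecutive bundles do, then two opposite bundles have no free wire, and all of $X$ lies in these two. The other two bundles are then free, and a diagonal joins them. Thus $C_1=C_2=C_3=C_4$, and the claim holds again.

At most $2r$ rungs meet $X$. The component from the claim therefore has at least $2(2r-1)(3m-2r)$ vertices. This is more than $2n/3$, because $m>6r+4$. For a balanced separation $(A,B)$, each component of $G-(A\cap B)$ has at most $2n/3$ vertices. So $G$ has no balanced separation of order at most $k+1$, and $\sn(G)=k+2$ by Theorem~\ref{thm:ub-sn}.
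\end{proof}

\section{Conclusion and Open Problems}

We have determined the maximum treewidth and the maximum separation number of outer $k$-planar and outer min-$k$-planar graphs for every $k$. Our treewidth bounds rely on bramble duality. Given a drawing, can a tree decomposition of the width in Theorem~\ref{thm:ub} or~\ref{thm:ub-min} be computed in time polynomial in both $n$ and $k$? This would be the case if the fillings in Lemmas~\ref{lem:even} and~\ref{lem:odd} could be replaced by efficiently computable triangulations with the same bounds.

For outer min-$k$-planar graphs, and for outer $k$-planar graphs with odd $k$, the maximum treewidth is attained by a complete minor. Our results thus also give the largest complete minor in these classes. For even $k\ge4$, we have not decided whether an outer $k$-planar graph can have a complete minor on $3k/2+2$ vertices. Finally, Lemma~\ref{lem:tw} applies to all convex drawings, so it may be useful for convex $k$-matching-planar drawings, where the best treewidth bound that we know of is $O(k^3\log^2k)$~\cite{HKW}.

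\end{document}
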